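\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\F{\mathbb F}\def\W{\mathbb W}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cU{\mathcal U}
\def\cV{\mathcal V}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\bH{\mathbf H}\def\bN{\mathbf N}\def\bQ{\mathbf Q}
\def\bX{\mathbf X}\def\bY{\mathbf Y}
\def\so{\mathsf s}\def\ta{\mathsf t}\def\fg{\mathfrak g}
\def\rD{\mathrm D}\def\tG{\widetilde G}\def\os{\overline s}
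\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}

\title{Quotient Theorems in Polyfold Theory without Level Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct quotients of tame strong polyfold bundles and of equivariant sc-Fredholm sections by proper Lie group actions with finite isotropy. The quotient is the entire orbit space with all of its levels, and the base may have any dimension. This improves Zhou's quotient theorem, which loses three levels, and answers his questions on the level shift. His regularity assumption is unnecessary when the group law holds for generalized maps. For a compact group acting on a connected polyfold, we give a necessary and sufficient condition for the quotient to exist, and we show that the condition can fail.
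\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The polyfold theory of Hofer, Wysocki and Zehnder \cite{HWZ} describes a compactified moduli space as the zero set of a sc-Fredholm section $s$ of a strong polyfold bundle $p:W\to Z$. When a Lie group $G$ acts on the problem, one would like to divide by $G$ before perturbing $s$. The difficulty is that $Z$ is filtered by levels $Z=Z_0\supset Z_1\supset\cdots$, and the orbit of a point of $Z_0$ need not be differentiable.

Zhou \cite[Theorem 1.1]{Z} proved a quotient theorem for compact groups acting with finite isotropy, assuming that $Z$ is infinite dimensional and that $p$ is regular. It gives a bundle over $\widehat Z/G$, where $\widehat Z$ is an invariant open neighborhood of the smooth points in the twice shifted polyfold $Z^2$. The induced section is sc-Fredholm after a third shift. To our knowledge this is the strongest general result so far. Zhou asks whether a single shift would do, and suggests that some shift is necessary \cite[Remark 2.2]{Z}. We show that no shift, shrinking or dimension assumption is needed, and we determine what should replace regularity.

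\subsection{Main result}
A sc-smooth action is a continuous action in which each $g\in G$ is induced by a generalized strong bundle isomorphism, called a \textbf{lift} of $g$, and sc-smooth families of lifts exist locally on $G\times Z$. This includes all the actions of \cite{Z}. The action is \textbf{multiplicative} if one can choose lifts $L_g$ that satisfy the group law as generalized maps. This choice need not be continuous in $g$, and no coherence of natural transformations is required. A \textbf{quotient} is a tame strong polyfold bundle structure on $W/G\to Z/G$, together with an invariant quotient map that is locally the projection $B\times S\to S$, where $B\subset G$ is open. Precise definitions are in Section \ref{ss:actions}.

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act sc-smoothly on a tame strong polyfold bundle $p:W\to Z$, with finite isotropy on $Z$. Suppose that $G$ is compact or, more generally, that the action on $Z$ is proper and $Z/G$ is paracompact. Assume any one of the following:
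\begin{enumerate}[(a)]
\item the action is multiplicative;
\item $p$ is regular;
\item $\pi_0(G)$ is finite, and the stabilizers of the polyfold $Z$ have bounded order on each component.
\end{enumerate}
Then the following holds.
\begin{enumerate}
\item The whole of $W/G\to Z/G$ is a quotient. In particular, its levels are $(Z/G)_i=Z_i/G$ for all $i\ge0$.
\item Every equivariant sc-Fredholm section $s$ is the pullback of a sc-Fredholm section $\os:Z/G\to W/G$, and $\ind\os=\ind s-\dim G$. If $s$ is proper, so is $\os$.
\item If $s$ is oriented and the lifts of each $g\in G$ multiply the orientation by $\sign\det\Ad_g$, then $\os$ is orientable.
\end{enumerate}
\end{theorem}

Case (b) covers the setting of \cite{Z}. The sign in (3) is $+1$ for connected groups. It is absent from \cite[Theorem 1.1(3)]{Z}, but Example \ref{ex:sign} shows that it is needed in general.

One would hope to omit (a)--(c) altogether. This is impossible, and the next theorem identifies the obstruction.

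\begin{theorem}\label{thm:sharp}
Let a compact Lie group $G$ act sc-smoothly on a tame strong polyfold bundle $W\to Z$, with $Z$ connected and finite isotropy on $Z$. A quotient exists if and only if there is a finite covering homomorphism $G'\to G$ such that the induced action of $G'$ is multiplicative. There is an action of $\Z/2$ for which no quotient exists.
\end{theorem}

We follow Zhou's plan of assembling the quotient groupoid from slices and lifts, with three changes. First, the slices are cut out by functions that have been smoothed along the orbits, a classical device of G\aa rding \cite{Ga} and Gleason \cite{Gl}. They are therefore available at every point of level $0$. Second, we keep the ambient coordinates and add the slice equations to the filling of $s$. This avoids the changes of coordinates in \cite{Z} and in Filippenko's work on constraints \cite{Fi}, which cost levels and require a compatibility with $s$. Third, we replace germs of lifts by a covering group of $G$ made of global lifts. Their automorphisms are removed by a rigidification, as in \cite[Appendix A]{AOV}. For coherent actions on finite dimensional groupoids, see \cite{CDJ}.

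\subsection{Applications}
Let $\cX$ be the open subset of the sc-Banach space $(C^i(S^1))_{i\ge0}$ on which $S^1$ acts freely by rotation. Zhou \cite[Remark 2.2]{Z} asks whether $\cX/S^1$ is an M-polyfold with sc-smooth quotient map. Theorem \ref{thm:free} below shows that it is.

Near a compact moduli space, none of (a)--(c) has to be checked.

\begin{corollary}
Let $G$ be compact and act sc-smoothly with finite isotropy, and let $s$ be a proper equivariant sc-Fredholm section. Then the conclusions of Theorem \ref{thm:main} hold over an invariant open neighborhood of $s^{-1}(0)$ in $Z$.
\end{corollary}
\begin{proof}
The points whose stabilizer has order at most $\mu$ form an invariant open set. These sets exhaust $Z$, so one of them contains $s^{-1}(0)$. Apply case (c).
\end{proof}

\subsection{Organization and notation}
Section \ref{s2} contains the analysis and treats free quotients of M-polyfolds. Section \ref{s3} proves both theorems except for orientations, which are treated in Section \ref{s4}. Formal properties of lifts are proved in Appendix \ref{app}.

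We assume the sc-calculus of \cite[Chapter 1]{HWZ}. The levels of a sc-Banach space $\E$ are $\E_i$, and $\E^1$ is the shifted space. We write $e$ for the unit of $G$, $\fg$ for its Lie algebra, and $n=\dim G$. M-polyfolds and polyfolds are metrizable \cite{HWZ}. They are locally path connected, because sc-retracts are.

\section{Free Quotients of M-polyfolds}\label{s2}

\begin{theorem}\label{thm:free}
Let a compact Lie group $G$ act on a tame strong M-polyfold bundle $P:\cE\to\cX$ by a strong bundle map $G\times\cE\to\cE$, freely on $\cX$. Then $\cE/G\to\cX/G$ is a tame strong M-polyfold bundle, the quotient map is a strong bundle map, and equivariant sc-Fredholm sections descend to sc-Fredholm sections.
\end{theorem}

\subsection{M-polyfolds and sc-Fredholm sections}
We recall the local models from \cite[Chapters 2, 3]{HWZ}, in the form used in \cite[\S2]{Z}. Let $U$ be open in a partial quadrant $\R^m_+\times\E'\subset\E=\R^m\times\E'$. For $u\in U$, let $d(u)$ be the number of $\R^m$-coordinates vanishing at $u$, and let $\E(u)\subset\E$ be the subspace where these coordinates vanish. A sc-smooth retraction $r:U\to U$ with image $O$ is \textbf{tame} if $d\circ r=d$ and, at each smooth $y\in O$, the space $T_yO=\im\rD r_y$ has a sc-complement contained in $\E(y)$. Local sc-diffeomorphisms of tame retracts preserve $d$ \cite[Propositions 2.8, 2.10]{HWZ}.

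A tame strong bundle is modeled on the image of a retraction $(u,w)\mapsto(r(u),\varrho(u)w)$ of $U\lhd\F$, with $r$ tame and $\varrho(u)$ linear. Such retractions, like all strong bundle maps, are sc-smooth for both filtrations $U_i\times\F_i$ and $U_i\times\F_{i+1}$.

A sc-smooth section $s$ is \textbf{regularizing} if $s(x)\in\cE[1]_i$ implies $x\in\cX_{i+1}$. It is \textbf{sc-Fredholm} if, in addition, every smooth point is the origin of a bundle chart with a sc-smooth \textbf{filling} $s^f:U\to\F$ as follows.
\begin{enumerate}[(F1)]
\item $s^f=s$ on $O$.
\item If $s^f(u)=\varrho(r(u))s^f(u)$, then $u\in O$.
\item The derivative at $0$ of $u\mapsto(1-\varrho(r(u)))s^f(u)$ maps $\ker\rD r_0$ isomorphically onto $\ker\varrho(0)$.
\item There are a strong bundle isomorphism $\Psi:U\lhd\F\to U''\lhd(\R^j\times\W)$, where $U''\subset(\R^m_+\times\R^k)\times\W$, covering a map $\alpha$ with $\alpha(0)=0$, and a $\mathrm{sc}^+$-section $\nu$, such that $b=\Psi_*s^f-\nu$ is a basic germ.
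\end{enumerate}
Here $b$ is a \textbf{basic germ} if $b(0)=0$ and, on every level and for every $\varepsilon>0$, the map $\pi_\W b(a,w)-w$ is $\varepsilon$-Lipschitz in $w$ near $(0,0)$. The section is \textbf{proper} if its zero set is compact.

\subsection{Slices through arbitrary points}
We need two facts of sc-calculus. The first is essentially in \cite[Appendix C]{Z}.

\begin{lemma}\label{lem:calc}
Let $B\subset\R^n$ be open and let $U$ be as above.
\begin{enumerate}
\item If $\Phi:B\times U\to\R$ is sc-smooth and $\beta\in C_c^\infty(B)$, then $u\mapsto\int\beta(h)\Phi(h,u)\,dh$ is sc-smooth.
\item Let $\Phi:B\times U\to\R^n$ be sc-smooth, and let $f:U\to B$ be continuous on level $0$ with $\Phi(f(u),u)=0$. If $\partial_h\Phi(f(u),u)$ is invertible for all $u\in U_1$, then $f$ is sc-smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The integral is continuous on level $0$, hence on every level. Since $\Phi$ is $C^1$ on $B\times U_1$ \cite[Proposition 1.7]{HWZ}, the integral is differentiable on $U_1$, with derivative $v\mapsto\int\beta(h)\rD\Phi_{(h,u)}(0,v)\,dh$. This is an integral of the same kind on $TU=U^1\times\E$. The claim follows by induction.

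(2) The map $f$ is $\mathrm{sc}^0$. For $u,u+v\in U_1$, put $\Delta=f(u+v)-f(u)$. Then $\Delta\to0$ as $\|v\|_1\to0$, and
\[
0=\partial_h\Phi(f(u),u)\Delta+\rD\Phi_{(f(u),u)}(0,v)+o(|\Delta|+\|v\|_1).
\]
Hence $\Delta=O(\|v\|_1)$, and $f$ is differentiable on $U_1$ with
\[
\rD f_u(v)=-\partial_h\Phi(f(u),u)^{-1}\,\rD\Phi_{(f(u),u)}(0,v).
\]
The right side is defined on $TU$, and by the chain rule it is $\mathrm{sc}^k$ whenever $f$ is. So if $f$ is $\mathrm{sc}^k$, it is $\mathrm{sc}^{k+1}$.
\end{proof}

Let $x_0\in\cX$ be any point. A \textbf{free local action at $x_0$} is a strong bundle map $(g,v)\mapsto g\cdot v$, defined for $(g,P(v))$ near $(e,x_0)$, with the following properties. For $(g,h,P(v))$ near $(e,e,x_0)$ we have $e\cdot v=v$ and $g\cdot(h\cdot v)=gh\cdot v$. On the base, $g\cdot x_0\ne x_0$ for all $g\neq e$ near $e$.

\begin{proposition}\label{prop:slice}
Given a free local action at $x_0$, there are arbitrarily small open neighborhoods $B=B^{-1}$ of $e$ and $\cU$ of $x_0$, and sc-smooth maps $c:\cU\to\R^n$ and $f:\cU\to B$, such that the \textbf{slice} $S=c^{-1}(0)$ contains $x_0$ and has the following properties.
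\begin{enumerate}
\item For $x\in\cU$, the only $g\in B$ with $g\cdot x\in S$ is $f(x)$. We put $\eta(x)=f(x)\cdot x$ and $N(v)=f(P(v))\cdot v$.
\item $\cE|_S\to S$ is a tame strong M-polyfold bundle. The action $B\times\cE|_S\to\cE|_\cU$ is a strong bundle isomorphism, with inverse $v\mapsto(f(P(v))^{-1},N(v))$.
\item For smooth $y\in S$, let $\fg_y$ be the image of the derivative of $g\mapsto g\cdot y$ at $e$. Then $\ker\rD\eta_y=\fg_y$, and $\rD c_y:\fg_y\to\R^n$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose small open neighborhoods $B_0$ of $e$ and $\cO_0$ of $x_0$ on which the group law holds, with $B_0\cdot\cO_0$ inside one chart. We regard this chart as a subset of $\E$. Let $B_1=B_1^{-1}$ be an open neighborhood of $e$ with $B_1^2\subset B_0$.

\emph{Step 1: the equations.} For $\beta\in C_c^\infty(B_1)$ and $\ell\in\E_0^*$, use a right Haar measure to define
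\[
c_{\beta,\ell}(x)=\int\beta(g)\,\ell(g\cdot x)\,dg,\qquad
\Phi_{\beta,\ell}(h,x)=\int\beta(gh^{-1})\,\ell(g\cdot x)\,dg
\]
for $x\in\cO_0$ and $h\in B_1$. The function $c_{\beta,\ell}$ is sc-smooth by Lemma \ref{lem:calc}(1), and $\Phi_{\beta,\ell}(h,x)=c_{\beta,\ell}(h\cdot x)$ whenever $h\cdot x\in\cO_0$. Derivatives in $h$ fall on $\beta$. Therefore $\partial_h\Phi_{\beta,\ell}$ exists and is jointly continuous \emph{on level $0$}.

We claim that the covectors $\partial_h\Phi_{\beta,\ell}(e,x_0)$ span $\fg^*$. Suppose that they all annihilate $\xi$. Put $a_t=\exp t\xi$ and $\beta_t(g)=\beta(ga_t^{-1})$. For small $t$ and for $\beta$ supported near $e$,
\[
\tfrac{d}{dt}\Phi_{\beta,\ell}(a_t,x_0)=\partial_h\Phi_{\beta_t,\ell}(e,x_0)\,\xi=0 .
\]
Thus $c_{\beta,\ell}(a_t\cdot x_0)=c_{\beta,\ell}(x_0)$. Letting $\beta$ tend to the Dirac mass at $e$ gives $\ell(a_t\cdot x_0)=\ell(x_0)$ for all $\ell$. Hence $a_t\cdot x_0=x_0$, and $\xi=0$.

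Choose $n$ pairs $(\beta_i,\ell_i)$ whose covectors form a basis. Let $c$ have the components $c_{\beta_i,\ell_i}-c_{\beta_i,\ell_i}(x_0)$, and let $\Phi(h,x)=c(h\cdot x)$.

\emph{Step 2: the product decomposition.} Apply the finite dimensional implicit function theorem to $\Phi$, with $x$ as a continuous parameter. It gives open neighborhoods $B_2\subset B_1$ and $\cO_1\subset\cO_0$ with $B_2\cdot\cO_1\subset\cO_0$, such that $\partial_h\Phi$ is invertible on $B_2\times\cO_1$ and the zero set of $\Phi$ there is the graph of a continuous map $f:\cO_1\to B_2$. Lemma \ref{lem:calc}(2), applied after composing with the retraction of the chart, shows that $f$ is sc-smooth.

Choose open neighborhoods $B=B^{-1}\subset B_2$ and $\cO_2$ with $B\cdot\cO_2\subset\cO_1$. Set
\[
\cU=\{x\in\cO_1: f(x)\in B,\ f(x)\cdot x\in\cO_2\},\qquad S=c^{-1}(0)\cap\cO_2=c^{-1}(0)\cap\cU .
\]
For $g\in B$ and $y\in S$, uniqueness gives $f(g\cdot y)=g^{-1}$, so $g\cdot y\in\cU$. Conversely, $x=f(x)^{-1}\cdot\eta(x)$ for $x\in\cU$. This proves (1), and shows that the two maps in (2) are mutually inverse. Differentiating $\eta(g\cdot y)=y$ and $x=f(x)^{-1}\cdot\eta(x)$ gives $\ker\rD\eta_y=\fg_y$. The rest of (3) is the invertibility of $\partial_h\Phi(e,y)$.

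\emph{Step 3: charts.} Take any tame strong bundle chart $(r,\varrho)$ with $O=r(U)\subset\cU$. On the open set $U'=\{u\in U:\eta(r(u))\in O\}$ define
\begin{equation}\label{eq:chart}
r'=\eta\circ r,\qquad R'(u,w)=\bigl(r'(u),\varrho(r'(u))w\bigr).
\end{equation}
These are a sc-smooth retraction onto $S\cap O$ and a strong bundle retraction onto $\cE|_{S\cap O}$. Every $g\in B$ acts by local sc-diffeomorphisms, so $d\circ r'=d\circ r=d$.

Let $y\in S\cap O$ be smooth. The space $\fg_y$ consists of smooth vectors. It lies in $\E(y)$, because a nonnegative coordinate of $g\cdot y$ that vanishes at $g=e$ has zero derivative there. By (3), $T_yO=\im\rD r'_y\oplus\fg_y$. If $\mathbb A\subset\E(y)$ is a sc-complement of $T_yO$, then $\mathbb A\oplus\fg_y\subset\E(y)$ is a sc-complement of $\im\rD r'_y$. So $r'$ is tame.

In these charts the inclusion of $\cE|_S$ is sc-smooth, and a map into $\cE|_S$ is sc-smooth exactly when it is sc-smooth into $\cE$. This holds for both filtrations. Hence the charts are compatible, and (2) follows.
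\end{proof}

\subsection{Sc-Fredholm property of quotients}

\begin{proposition}\label{prop:fred}
If $s$ is a sc-Fredholm section over $\cU$, then $s|_S$ is sc-Fredholm, of index $\ind s-n$.
\end{proposition}
\begin{proof}
The restriction is regularizing because $S_i=S\cap\cX_i$. Let $y\in S$ be smooth, and take a chart centered at $y$ with a filling $s^f$. We enlarge the fiber model of the chart \eqref{eq:chart} to $\F\times\R^n$, and put
\[
\varrho'(u)(w,a)=(\varrho(r'(u))w,0),\qquad s'(u)=\bigl(s^f(u),\,c(r(u))\bigr),\qquad u\in U'.
\]
Then $(r',\varrho')$ is another chart for $\cE|_S$. We check that $s'$ is a filling in this chart. Condition (F1) is clear.

Suppose that $s'(u)=\varrho'(r'(u))s'(u)$. The second component gives $c(r(u))=0$, so $r'(u)=r(u)$. The first component and (F2) for $s^f$ then give $u=r(u)\in S$. This proves (F2).

By Proposition \ref{prop:slice}(3), $\ker\rD r'_0=\ker\rD r_0\oplus\fg_y$. On this space, the derivative in (F3) is
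\[
\begin{pmatrix}(1-\varrho(0))\rD s^f_0&(1-\varrho(0))\rD s^f_0\\0&\rD c_y\end{pmatrix}:
\ \ker\rD r_0\oplus\fg_y\longrightarrow\ker\varrho(0)\oplus\R^n=\ker\varrho'(0).
\]
The diagonal entries are isomorphisms, by (F3) for $s^f$ and by Proposition \ref{prop:slice}(3). This proves (F3).

Finally, $(\Psi\oplus\mathrm{id}_{\R^n})_*s'-(\nu,0)=(b,\,c\circ r\circ\alpha^{-1})$. As a map to $\R^{j+n}\times\W$, it vanishes at $0$ and has the same $\W$-component as $b$. So it is a basic germ, which proves (F4).

A linearization of $s$ at $y$ restricts to a linearization of $s|_S$ on $T_yS$, a subspace of codimension $n$. This gives the index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take a slice $S$ through an arbitrary $x_0$. If $g_ky_k=y_k'$ with $y_k,y_k'\in S$ tending to $x_0$, then $g_k\to e$ by compactness and freeness. By Proposition \ref{prop:slice}(1), $g_k=e$ for large $k$. So, after shrinking, $S\to\cX/G$ is injective. It is open, since an open set $S_1\subset S$ has the same image as $\eta^{-1}(S_1)$. The same holds for $\cE|_S\to\cE/G$. The transition map to another slice $S'$ is locally $v\mapsto N'(gv)$ for a fixed $g$, which is a strong bundle map. The orbit spaces are metrizable since $G$ is compact \cite[\S2.1]{Z}. Now apply Proposition \ref{prop:fred}.
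\end{proof}

\section{Finite Isotropy Quotients of Polyfolds}\label{s3}

\subsection{Ep-groupoids}
An \textbf{ep-groupoid} $(\cX,\bX)$ is a groupoid of M-polyfolds with sc-smooth structure maps, whose source and target maps $\so,\ta$ are local sc-diffeomorphisms. Moreover, each object must have a neighborhood $\cV$ such that $\ta:\so^{-1}(\overline\cV)\to\cX$ is proper. Every $x\in\cX$ then has a finite stabilizer $\stab_x$ and arbitrarily small neighborhoods $\cU$, called \textbf{uniformizers}, over which the groupoid is $\stab_x\ltimes\cU$ \cite[Theorem 7.1]{HWZ}.

We present $W\to Z$ as the orbit space $|\cE|\to|\cX|$ of a tame strong bundle $P:\cE\to\cX$ on which $\bX$ acts by local strong bundle isomorphisms. Uniformizers show that the $\bX$-orbits in $\cX$ and $\cE$ are discrete. As in \cite[\S3.5]{Z}, $p$ is \textbf{regular} if every $x$ has a uniformizer $\cU$ with two properties.
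\begin{enumerate}[(R1)]
\item An element of $\stab_x$ that acts trivially on $\cE$ over a nonempty open subset of $\cU$ acts trivially on $\cE|_\cU$.
\item For each connected uniformizer $\cU'\subset\cU$ around $x$, every strong bundle automorphism of $\cE|_{\cU'}$ that preserves all $\stab_x$-orbits is given by an element of $\stab_x$.
\end{enumerate}

\begin{lemma}\label{lem:ep}
Let $\cF\to\cQ$ be a tame strong M-polyfold bundle. Let $(\cQ,\bQ)$ be a Hausdorff \'etale topological groupoid acting on $\cF$ by local strong bundle isomorphisms, with $|\cQ|$ paracompact Hausdorff. Suppose that every sequence in $\bQ$ with convergent sources and targets has a convergent subsequence. Then $(\cQ,\bQ)$ is an ep-groupoid, and $|\cF|\to|\cQ|$ is a tame strong polyfold bundle.
\end{lemma}
\begin{proof}
The map $(\so,\ta)$ is closed and has finite fibers. So $\bQ$ is a perfect preimage of a metrizable space, and is paracompact \cite[5.1.35]{En}. Pull back the M-polyfold structure by $\so$. The structure maps are then sc-smooth, because they are continuous and the local action on $\cQ$ is sc-smooth.

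Fix $x\in\cQ$ and take local sections $\sigma_i$ of $\ta$ through the finitely many elements of $\stab_x$. By the hypothesis on sequences, $x$ has an open neighborhood $\cU$ such that all morphisms between points of $\cU$ lie in these sections. Choose a neighborhood $\cV$ with $\overline\cV\subset\cU$ and $\overline{|\cV|}\subset|\cU|$.

Suppose that $\so\psi_k\in\overline\cV$ and $\ta\psi_k\to y$. Then $|y|\in|\cU|$, so there is a morphism $\chi$ from $y$ into $\cU$. For large $k$, choose $\chi_k\to\chi$ with $\so\chi_k=\ta\psi_k$. Along a subsequence, $\chi_k\psi_k=\sigma_i(\ta\chi_k)$ for a fixed $i$. Hence $\psi_k$ converges along this subsequence, which proves properness.

Over the image of a uniformizer, $|\cF|$ is a quotient of a metrizable space by a finite group. As $|\cQ|$ is paracompact, $|\cF|$ has a locally finite closed cover by metrizable spaces. So it is metrizable \cite[4.4.19]{En}.
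\end{proof}

\subsection{Group actions on polyfold bundles}\label{ss:actions}
We describe generalized maps by Hilsum--Skandalis bibundles; see \cite{Le}. Let $T$ be a manifold and $\Omega\subset T\times Z$ an open set, with preimage $\widehat\Omega\subset T\times\cX$. Let $\cF$ be a strong bundle over an ep-groupoid $(\cY,\bY)$.

\begin{definition}\label{def:lift}
A \textbf{bibundle over $\Omega$ with values in $\cF$} consists of the following data.
\begin{itemize}
\item A space $M$, a surjective local homeomorphism $(\gamma,\so):M\to\widehat\Omega$, and a continuous map $\ta:M\to\cY$. We think of $m\in M$ as an arrow from $\so m$ to $\ta m$.
\item Commuting continuous actions $m\mapsto\phi m\psi$ of $\bY$ and $\bX$ by composition. They preserve $\gamma$, and $\bY$ acts freely and transitively on each fiber of $(\gamma,\so)$.
\item Linear maps $\cE_{\so m}\to\cF_{\ta m}$, $v\mapsto mv$, with $(\phi m\psi)v=\phi(m(\psi v))$. For each continuous local section $\sigma$ of $(\gamma,\so)$, the map $\Lambda_\sigma(\tau,v)=\sigma(\tau,P(v))v$ is a strong bundle map.
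\end{itemize}
Let $\kappa:T\to G$ be smooth, and let $G$ act continuously on $W\to Z$. A bibundle with values in $\cE$ is a \textbf{lift of $\kappa$} if $|mv|=\kappa(\gamma m)|v|$, the right action is free and transitive on each nonempty fiber of $(\gamma,\ta)$, and each $\Lambda_\sigma(\tau,\cdot)$ is a local strong bundle isomorphism.
\end{definition}

When $T$ is a point we speak of a lift of $g\in G$. It is defined over all of $Z$ unless stated otherwise. A \textbf{family} over $U\times V$ is a lift of the inclusion of an open set $U\subset G$. We write $M_\tau=\gamma^{-1}(\tau)$.

The composite $M\otimes M'$ consists of the pairs $m\otimes m'$ with $\gamma m=\gamma m'$ and $\so m=\ta m'$, modulo $m\phi\otimes m'=m\otimes\phi m'$. Composition is associative with unit $\bX$, up to canonical isomorphism. The inverse $M^{-1}$ of a lift is obtained by reversing its arrows. A strong bundle functor $q$ defines the bibundle $\langle q\rangle=\{(\chi,x):\so\chi=q(x)\}$. A generalized map given by an equivalence $F$ and a functor $q$ defines $\langle q\rangle\otimes\langle F\rangle^{-1}$. Conversely, local sections turn a bibundle into a generalized map. This identifies generalized maps with isomorphism classes of bibundles.

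\begin{definition}\label{def:action}
A continuous action of $G$ on $W\to Z$ is \textbf{sc-smooth} if every $g$ has a lift and every point of $G\times Z$ has a neighborhood $U\times V$ that carries a family. It is \textbf{multiplicative} if there are lifts $L_g$ with $L_g\otimes L_h\cong L_{gh}$ for all $g,h$.
\end{definition}

An action in the sense of \cite[\S3.5]{Z} provides a generalized isomorphism for each $g$, and local sc-smooth families of fully faithful functors that are local strong bundle isomorphisms. So it is sc-smooth in our sense. The category of polyfolds used there identifies morphisms that differ by an automorphism inducing the identity on the orbit space. This is why we do not build multiplicativity into the definition.

\begin{definition}\label{def:quot}
A \textbf{quotient} is a tame strong polyfold bundle structure $\cF\to(\cY,\bY)$ on $W/G\to Z/G$, with a generalized strong bundle map inducing the projection. After replacing $(\cX,\bX)$ by an equivalent groupoid, this map is a functor $q$. We require:
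\begin{enumerate}[(Q1)]
\item Each $g\in G$ has a lift $L$ with $\langle q\rangle\otimes L\cong\langle q\rangle$. We call such a lift \textbf{$q$-invariant}.
\item Near each $x\in\cX$ there is a strong bundle isomorphism of $\cE$ with $B\times\cF|_S$, where $B\subset G$ and $S\subset\cY$ are open, such that $x\in\{e\}\times S$, $|(g,v)|=g|(e,v)|$, and $q$ is the projection.
\end{enumerate}
\end{definition}

An isomorphism as in (Q1) is the same as a continuous map $\bar q:L\to\bY$ with $\bar q(m):q(\so m)\to q(\ta m)$ and
\begin{equation}\label{eq:inv}
\bar q(\phi m\psi)=q(\phi)\bar q(m)q(\psi),\qquad q(mv)=\bar q(m)q(v).
\end{equation}

\subsection{Properties of group actions}
Fix a sc-smooth action. For $V\subset Z$ open, let $\cA(V)$ be the automorphism group of the unit lift over $V$. Its elements are the continuous natural transformations $x\mapsto a(x)\in\stab_x$ of the identity functor that act trivially on $\cE$. Each $a(x)$ is central, so $\cA$ is a sheaf of abelian groups. Since $\bX$ is \'etale and Hausdorff, the locus where $a(x)$ is a unit is open and closed. Hence, for connected $V$, the group $\cA(V)$ embeds in a stabilizer and is finite.

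\begin{proposition}\label{prop:lifts}\hfill
\begin{enumerate}
\item A lift $M$ is Hausdorff. If $(\gamma,\so)(m_k)$ converges in $\widehat\Omega$ and $\ta m_k$ converges, then $m_k$ has a convergent subsequence.
\item Composites and inverses of lifts are lifts, and $M^{-1}\otimes M$ is the unit.
\item Let $T$ be connected and simply connected, and let $M,M'$ be lifts of the same map over $T\times V$. Every isomorphism $M_\tau\to M'_\tau$ extends uniquely to an isomorphism $M\to M'$. Moreover, $\operatorname{Aut}(M)=\cA(V)$.
\item Each point of $G$ has an open neighborhood $U$ such that every lift of every $g\in U$ extends to a family over $U\times Z$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. Define the \textbf{group of lifts} $\tG$ to be the set of pairs $(g,[L])$, where $[L]$ is the isomorphism class of a lift of $g$. The product is $\otimes$. As a basis of the topology we take the sets $\{(g,[M_g]):g\in U\}$, where $M$ is a family over $U\times Z$.

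By (3) and (4), $\tG\to G$ is a covering map. Inversion is continuous by (2). Multiplication is continuous by (3), applied to the multiplication map on a product of two small balls in $G$. Thus the kernel $K$ of $\tG\to G$ is a discrete normal subgroup, and it commutes with the identity component $\tG_0$.

\begin{lemma}\label{lem:finite}
Suppose that all stabilizers over the open set $V$ have order at most $\mu$. Then the classes of finitely many lifts $L_1,\dots,L_r$ of $e$ over $V$ generate a finite group, of exponent dividing $(\mu!)^2$.
\end{lemma}
\begin{proof}
Let $F$ be the free group on $r$ letters, and let $L_w$ be the lift defined by a word $w$. Let $F_\mu$ be the intersection of the kernels of all homomorphisms from $F$ to the symmetric group on $\mu$ letters. It has finite index, so it is finitely generated. It contains $w^{\mu!}$ for every $w\in F$.

Fix $x$ over $V$. Choose $m_i\in L_i$ with source and target $x$, and local sections $\sigma_i$ through them. The equation $m_i\phi=\theta_i(\phi)m_i$ defines an automorphism $\theta_i$ of $\stab_x$. Over a small uniformizer $\cU$, each $\Lambda_{\sigma_i}$ is injective and maps every $\stab_x$-orbit to itself. So it is an automorphism of $\cE|_\cU$. The $\theta_i$ and the $\Lambda_{\sigma_i}$ define actions of $F$ on $\stab_x$ and on $\cE|_\cU$ whose orbits have at most $\mu$ points. Therefore $F_\mu$ acts trivially on both.

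Let $w\in F_\mu$, and let $\sigma_w$ be the corresponding product of the $\sigma_i^{\pm1}$. It acts as the identity on $\cE|_\cU$. The equation $\sigma_w(\ta\phi)\phi=\phi\,\sigma_w(\so\phi)$ holds for $\phi\in\stab_x$. Since $L_w$ is \'etale, it holds for all morphisms in a smaller uniformizer. So $1_y\mapsto\sigma_w(y)$ extends to an isomorphism from the unit to $L_w$ near $|x|$.

Thus $L_w$ is glued from copies of the unit by a \v Cech $1$-cocycle with values in $\cA$. On such lifts, $\otimes$ is multiplication of cocycles. Hence the image of $F_\mu$ is a finitely generated abelian group of exponent dividing $\mu!$. Both claims follow.
\end{proof}

We call an open subgroup $G'\subset\tG$ \textbf{admissible} if it maps onto $G$ with finite kernel.

\begin{proposition}\label{prop:adm}
Let $Z$ be connected. An admissible subgroup exists in each of the following cases.
\begin{enumerate}
\item The action is multiplicative. Then we can take $G'\cong G$.
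\item $\pi_0(G)$ is finite, and some open subgroup $\widehat G\subset\tG$ maps onto $G$ with locally finite kernel.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The lifts $L_g$ give a homomorphic section $\lambda:G\to\tG$, not known to be continuous. For $\xi\in\fg$, let $a(t)$ be the one-parameter subgroup of $\tG$ above $\exp t\xi$. Since $K$ commutes with $\tG_0$, the formula $\delta(t)=a(t)^{-1}\lambda(\exp t\xi)$ defines a homomorphism $\R\to K$.

Fix $z_0\in Z$. For large $\mu$, let $V_\mu$ be the component of $z_0$ in the open set where the stabilizers have order at most $\mu$. These sets increase, and they exhaust $Z$ because $Z$ is path connected. The element $\delta(1)$ has roots of all orders in $K$. By Lemma \ref{lem:finite} it is trivial over each $V_\mu$. Its trivializations over $V_\mu$ form a torsor under the finite group $\cA(V_\mu)$. An inverse limit of nonempty finite sets is nonempty, so $\delta(1)$ is trivial over $Z$. Hence $\lambda(G)$ contains all one-parameter subgroups, and is open.

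(2) The kernel of $\tG_0\to G_0$ is a quotient of the finitely generated group $\pi_1(G_0)$. It lies in $\widehat G\cap K$, so it is finite. The group $\widehat G/\tG_0$ is an extension of $\pi_0(G)$ by a locally finite group, so it is locally finite. Choose a finite subgroup of it that maps onto $\pi_0(G)$, and let $G'$ be its preimage.
\end{proof}

\subsection{Quotients of polyfold bundles and sections}

\begin{theorem}\label{thm:construct}
Let $Z$ be connected. Suppose that the action is proper with finite isotropy, that $Z/G$ is paracompact, and that there is an admissible subgroup $G'$. Then (1) and (2) of Theorem \ref{thm:main} hold.
\end{theorem}
\begin{proof}
The Lie group $G'$ acts through $G$. This action is proper, has finite isotropy, and has the same orbits.

\emph{Step 1: an action groupoid.} Let $\bH$ be the set of isomorphism classes of triples $(g,L,m)$ with $(g,[L])\in G'$ and $m\in L$. The product
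\[
(g,L,m)(g',L',m')=(gg',L\otimes L',m\otimes m')
\]
makes $\bH$ a groupoid with objects $\cX$. It acts on $\cE$, and its orbits are the preimages of the $G$-orbits in $W$. There are evident functors $\gamma:\bH\to G'$ and $\bX\to\bH$. Passing to isomorphism classes is what makes the product associative without any coherence data.

Let $A=\cA(Z)$, a finite group. Over the open subset of $G'$ defined by a family $M$, the set $\bH$ is $M/A$, and we give it the quotient topology. By Proposition \ref{prop:lifts}(2) and (3), these topologies agree on overlaps and the groupoid operations are continuous, just as for $\tG$. The space $\bH$ is Hausdorff, and $(\gamma,\so):\bH\to G'\times\cX$ is a local homeomorphism.

Suppose that $h_k\in\bH$ has convergent sources and targets. By properness, a subsequence of $\gamma(h_k)$ converges. By Proposition \ref{prop:lifts}(1), a subsequence of $h_k$ converges.

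\emph{Step 2: slices.} For $x\in\cX$, let $\epsilon$ be the local section of $(\gamma,\so)$ through $1_x$, and put $g\cdot v=\epsilon(g,P(v))v$. Uniqueness of local sections gives
\[
\epsilon(e,y)=1_y,\qquad \epsilon(g,h\cdot y)\,\epsilon(h,y)=\epsilon(gh,y)
\]
for $(g,h,y)$ near $(e,e,x)$. Since the isotropy is finite, this is a free local action. Proposition \ref{prop:slice} gives a slice $S_x\subset\cU_x$. Set
\[
\cQ=\coprod_{x\in\cX}S_x,\qquad\cF=\coprod_{x\in\cX}\cE|_{S_x},\qquad
\bQ=\coprod_{x,x'\in\cX}\{h\in\bH:\so h\in S_x,\ \ta h\in S_{x'}\}.
\]
Below, primes mark the data that belong to a second slice $S'$.

\emph{Step 3: the quotient groupoid.} Let $h\in\bQ$ go from $S$ to $S'$, and let $g_0=\gamma(h)$. Let $\sigma$ be a local section of $\so:\gamma^{-1}(g_0)\to\cX$ through $h$. The arrows $\epsilon'(g,\ta\sigma(y))\,\sigma(y)$, with $(g,y)$ near $(e,\so h)$, form a neighborhood of $h$ in $\bH$. Such an arrow ends in $S'$ exactly when $g=f'(\ta\sigma(y))$. Hence $\so:\bQ\to\cQ$ is a local homeomorphism. The local action of $h$ on $\cF$ is the strong bundle map $N'\circ\Lambda_\sigma$. Its inverse is the local action of $h^{-1}$.

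The maps $|\cQ|\to Z/G$ and $|\cF|\to W/G$ are continuous bijections. They are open, because a subset of $S$ or $\cE|_S$ has the same image as its preimage under $\eta$ or $N$. The space $Z/G$ is Hausdorff by properness. Now Step 1 and Lemma \ref{lem:ep} show that $W/G\to Z/G$ is a tame strong polyfold bundle.

\emph{Step 4: the quotient map.} Pull back $(\cX,\bX)$ to the equivalent groupoid with objects $\coprod_x\cU_x$. Define $q=\eta$ on objects and $q=N$ on the bundle. For an arrow $m$ from $y\in\cU$ to $y'\in\cU'$, put
\[
q(m)=\epsilon'(f'(y'),y')\;m\;\epsilon(f(y),y)^{-1}\in\bQ .
\]
For $m\in\bX$ this defines a continuous functor. It is sc-smooth on morphisms because it is so on objects. For $m$ in a lift belonging to $G'$, the same formula defines a map satisfying \eqref{eq:inv}. This proves (Q1). At the point $g_0\cdot y$, with $g_0\in B$ and $y\in S$, the chart $(g,v)\mapsto gg_0\cdot v$ satisfies (Q2).

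\emph{Step 5: sections.} Write $s$ also for the representative $\cX\to\cE$ of an equivariant section. For $h:y\to y'$ in $\bH$, the vectors $hs(y)$ and $s(y')$ differ by an element of $\stab_{y'}$. Such elements fix $s(y')$, so $hs(y)=s(y')$. Thus the restrictions $s|_{S_x}$ form a section $\os$ with $q^*\os=s$. By Proposition \ref{prop:fred}, it is sc-Fredholm of index $\ind s-n$. Its zero set is $s^{-1}(0)/G$, which is compact if $s$ is proper.
\end{proof}

\begin{remark}
The stabilizers of the quotient fit into exact sequences
\[
1\to\stab_x/A\to\stab^Q_x\to G'_{|x|}\to1 .
\]
The group $A$ is trivial if $(\cX,\bX)$ is effective.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
First suppose that $Z$ is connected. Case (a) follows from Proposition \ref{prop:adm}(1) and Theorem \ref{thm:construct}. In case (c), $K$ is locally finite by Lemma \ref{lem:finite}, and Proposition \ref{prop:adm}(2) applies.

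In case (b), let $\bN\subset\bX$ consist of the morphisms whose local action on $\cE$ is the identity near their source. This is an open normal subgroupoid, and it is closed by (R1). Hence $\bX/\bN$ is Hausdorff and \'etale, and it is an ep-groupoid by Lemma \ref{lem:ep}. It has the same orbits in $\cE$. Conjugation by a lift preserves $\bN$, so each lift $M$ descends to a lift $M/\bN$. The action is therefore sc-smooth for the new groupoid.

Let $L$ be a lift of $e$ for $\bX/\bN$, and let $m\in L$. After composing $m$ with a morphism, its local action is an orbit preserving automorphism over a small connected uniformizer, as in the proof of Lemma \ref{lem:finite}. By (R2), $m$ has the same germ as an element of $\bX/\bN$, and this element is unique. This gives an isomorphism $L\cong\bX/\bN$. So each $g$ has only one lift up to isomorphism, and the action is multiplicative. Compose the quotient map of case (a) with $\bX\to\bX/\bN$. Conditions (Q1) and (Q2) are preserved.

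For general $Z$, choose a component $Z^\circ$ in each $G$-orbit of components. Its stabilizer $G^\circ$ is an open subgroup, and $Z/G$ is the disjoint union of the open sets $Z^\circ/G^\circ$. The hypotheses pass to $G^\circ$ acting on $Z^\circ$. On a translate $g_jZ^\circ$, compose the quotient map with $L_j^{-1}$, where $L_j$ is a fixed lift of $g_j$. Condition (Q2) persists after conjugating $B$ by $g_j$. If $g$ maps $g_jZ^\circ$ to $g_lZ^\circ$, then (Q1) holds there with $L_l\otimes L\otimes L_j^{-1}$, where $L$ is a $q$-invariant lift of $g_l^{-1}gg_j$ over $Z^\circ$.
\end{proof}

\subsection{The obstruction to a quotient}

\begin{proof}[Proof of the equivalence in Theorem \ref{thm:sharp}]
If a finite cover $G'$ acts multiplicatively, Theorem \ref{thm:main}(a) gives a quotient by $G'$. This is also a quotient by $G$.

Conversely, let $q$ be a quotient map. The $q$-invariant lifts form a subgroup $\widehat G\subset\tG$, which maps onto $G$ by (Q1). Let $M$ be a family that extends the unit over a ball around $e$. Lemma \ref{lem:transport} applies to $\langle q\rangle\otimes M$, and shows that every $M_g$ is $q$-invariant. So $\widehat G$ is open. We will prove that $\widehat G\cap K$ is locally finite. Proposition \ref{prop:adm}(2) then gives an admissible subgroup, which is a finite cover of $G$ that acts multiplicatively.

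\emph{Step 1: near any $x$, the map $q$ is injective on each $\stab_x$-orbit.} In the chart (Q2), put $b\cdot(g,y)=(bg,y)$. Let $\phi\in\stab_x$. For $(b,u)$ near $(e,x)$, the point $b^{-1}\cdot\phi(b\cdot u)$ depends continuously on $b$ and lies in the discrete $\bX$-orbit of $u$. Hence $\phi(b\cdot u)=b\cdot\phi u$.

If $q(\phi u)=q(u)$, then $\phi u=b\cdot u$, where $b\to e$ as $u\to x$. With $k=|\stab_x|$ we get $u=\phi^ku=b^k\cdot u$. So $b^k=e$, and therefore $b=e$ once $u$ is close to $x$.

\emph{Step 2.} For a $q$-invariant lift $L$ of $e$, with $\bar q$ as in \eqref{eq:inv}, put
\[
L^0=\{m\in L:\so m=\ta m\text{ and }\bar q(m)\text{ is a unit}\}.
\]
This set is closed, and it is open by Step 1. By Proposition \ref{prop:lifts}(1), the number of points in the fiber of the local homeomorphism $\so:L^0\to\cX$ is finite and locally constant. Conjugation shows that it is constant on $\bX$-orbits. Since $Z$ is connected, it is constant. Taking $L=\bX$ and $\bar q=q$, we see that the kernel of $q$ on $\stab_x$ has an order $\mu$ that does not depend on $x$.

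\emph{Step 3.} Let $(L_i,\bar q_i)$, $1\le i\le r$, be $q$-invariant lifts of $e$. Each word $w$ in the free group $F$ gives a pair $(L_w,\bar q_w)$. Fix $x_0$, and choose $m_i\in L_i$ with source and target $x_0$. The elements $\bar q_i(m_i)$ define a homomorphism $F\to\stab_{q(x_0)}$. For $w$ in its kernel, $L_w^0$ is nonempty, so it maps onto $\cX$ by Step 2. This kernel is finitely generated and has finite index. We may therefore assume that every $L_i^0$ maps onto $\cX$.

Now repeat the proof of Lemma \ref{lem:finite}, choosing the sections $\sigma_i$ inside $L_i^0$. By \eqref{eq:inv} and the injectivity of $q$ on fibers of $\cE$, each $\Lambda_{\sigma_i}$ is the identity. Also $q\circ\theta_i=q$, so the orbits of $F$ on $\stab_x$ have at most $\mu$ points. Hence $L_w$ is locally trivial for $w\in F_\mu$, by trivializations that send units into $L_w^0$. The resulting cocycles take values in the kernel of $q$, so their orders divide $\mu$. The image of $F_\mu$ is thus a finitely generated abelian torsion group, and the image of $F$ is finite.
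\end{proof}

The next example completes the proof of Theorem \ref{thm:sharp}. Its local model is a complex version of an irregular ep-groupoid in \cite[\S3.1]{Z}.

\begin{example}
Let $\beta$ be a smooth compactly supported function of norm $1$ in $L^2(\R,\C)$. For $t>0$ let $\pi_t$ be the orthogonal projection to $\C\beta(\cdot+\exp(1/t))$, and let $\pi_t=0$ for $t\le0$. The map $(t,u)\mapsto\pi_tu$ is sc-smooth on a scale of weighted Sobolev spaces \cite[Example 1.22]{HWZ2}. So $(t,u)\mapsto(t,\pi_tu+\pi_{-t}u)$ is a sc-smooth retraction. Its image is an M-polyfold without boundary, which we identify with
\[
Y=\{(t,w)\in\R\times\C:t\ne0\}\cup\{(0,0)\}.
\]
The parts $Y_\pm=\{\pm t>0\}$ are $3$-manifolds. Rotating $w$ by independent angles on $Y_+$ and $Y_-$ is a sc-diffeomorphism of $Y$, because the two summands of the retraction are separately sc-smooth.

For $j\ge1$, let the group $\Gamma_j$ of $2^j$-th roots of unity act on $Y$ by rotating $w$. Form the infinite connected sum
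\[
Z=Y/\Gamma_1\ \#\ Y/\Gamma_2\ \#\ Y/\Gamma_3\ \#\cdots
\]
along disjoint closed balls in the free parts of the $Y_-/\Gamma_j$. This is a connected tame polyfold, by Lemma \ref{lem:ep}. Its objects are the punctured copies of $Y$. Its morphisms are the actions of the $\Gamma_j$, together with the pairs of points in adjacent copies that have the same image in $Z$. We take the zero bundle over $Z$.

On the $j$-th copy, multiply $w$ by $\exp(\pi i/2^j)$ on $Y_+$, and do nothing on $Y_-$. This automorphism of the groupoid induces an involution of $Z$. So it defines a sc-smooth action of $\Z/2$.

Let $L$ be any lift, and choose $m\in L$ whose source and target are the origin of the $j$-th copy. Its local action has the form $(t,w)\mapsto(t,\lambda w)$, where $\lambda$ is a $2^{j+1}$-th root of unity that is continuous where $w\ne0$. By connectedness, $\lambda$ takes constant values $\lambda_\pm$ on the two sides. The ratio $\lambda_+/\lambda_-$ does not depend on $m$, and it defines a homomorphism $\tG\to\C^*$.

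If $L$ lifts the generator, then $\lambda_\pm^{2^j}=\mp1$, so the ratio has order $2^{j+1}$. Since $j$ is arbitrary, every lift of the generator has infinite order. Hence no finite cover of $\Z/2$ acts multiplicatively, and there is no quotient.
\end{example}

\section{Orientation}\label{s4}
The determinant lines of the linearizations of $s$ define a double cover $\mathfrak O_s\to\cX_\infty$. It is functorial under strong bundle isomorphisms that preserve the section. An \textbf{orientation} is a continuous $\bX$-invariant section $\mathfrak o$ of this cover; see \cite[Chapter 6]{HWZ} and \cite[\S4.1]{Z}. If $s$ is equivariant, we say that a lift $L$ \textbf{multiplies the orientation by} $\varepsilon=\pm1$ if $m_*\mathfrak o(\so m)=\varepsilon\,\mathfrak o(\ta m)$ for all $m\in L$ with smooth source.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We argue as in \cite[\S4.2]{Z}, keeping track of the adjoint action. On $\cU\cong B\times S$, the section $s$ is the pullback of $s|_S$. A linearization $\ell$ of $s|_S$ at a smooth point $y$ gives the linearization $\ell\circ\rD\eta_y$ of $s$. It has kernel $\fg_y\oplus\ker\ell$ and the same cokernel as $\ell$. Hence a fixed orientation of $\fg$ identifies the covers $\mathfrak O_s$ and $\mathfrak O_{s|_S}$ over $S_\infty$. In this way $\mathfrak o$ orients the restriction of $s$ to every slice.

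Let $h:y\to y'$ be a morphism of $\bQ$ between smooth points, lying over $g\in G$. Let $\Gamma=\ta\circ\sigma$ be its local action on $\cX$, as in Step 3 of the proof of Theorem \ref{thm:construct}. Uniqueness of local sections of $(\gamma,\so)$ gives $\Gamma(b\cdot y)=gbg^{-1}\cdot y'$ for $b$ near $e$. So the map
\[
\rD\Gamma_y:\fg\oplus T_yS\to\fg\oplus T_{y'}S'
\]
is block triangular. Its diagonal entries are $\Ad_g$ and the derivative of $\eta'\circ\Gamma$, which is the action of $h$ on $\cQ$. The two actions of $h$ on the fiber $\cE_y$ agree. Therefore the actions of $h$ on $\mathfrak O_s$ and on $\mathfrak O_{\os}$ differ by $\sign\det\Ad_g$. The hypothesis cancels this sign, so the orientation of $\os$ is $\bQ$-invariant.
\end{proof}

\begin{example}\label{ex:sign}
Let $\E$ be an infinite dimensional sc-Hilbert space. Put $Z=SO(3)\times\E$, $W=Z\lhd\E$ and $s(a,u)=u$. Then $s$ is a proper oriented sc-Fredholm section. The subgroup $G=O(2)\subset SO(3)$ acts freely by left translation. It preserves the orientation, because the action extends to the connected group $SO(3)$. The section $\os$ is transverse, with zero set $O(2)\backslash SO(3)=\R P^2$, so it is not orientable. Thus invariance of the orientation does not suffice for disconnected groups.
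\end{example}

\appendix
\section{Properties of Lifts}\label{app}
A continuous map between bibundles over $\Omega$ that preserves all the structure is an isomorphism. Indeed, it is bijective on each fiber of $(\gamma,\so)$, and both spaces are \'etale over $\widehat\Omega$.

\begin{lemma}\label{lem:transport}
Let $T$ be connected and simply connected, and let $\tau_0\in T$. Let $M$ be a bibundle over $T\times V$ such that $|mv|$ depends only on $v$. Then $M\cong T\times M_{\tau_0}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a section over $T'\times\cU$, with $T'$ connected. The map $\tau\mapsto\sigma(\tau,x)v$ is continuous and takes values in a discrete orbit, so it is constant. In particular, $y=\ta\sigma(\tau,x)$ does not depend on $\tau$. The sections $\phi\,\sigma(\cdot,x)$, where $\phi$ ranges over the morphisms with source $y$, therefore trivialize $\gamma:\so^{-1}(x)\to T$ over $T'$. So this map is a covering, and the covering is trivial.

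For $m\in M_{\tau_0}$, let $\Theta(\tau,m)$ be the point over $\tau$ in the sheet of $m$. Targets and linear maps are constant along sheets. By uniqueness of path lifting, $\Theta$ commutes with both actions. A lifted path from $\tau_0$ to $\tau$ is covered by finitely many sections $\sigma$ as above. On each of them, transport is the continuous map $\sigma(\tau',x)\mapsto\sigma(\tau'',x)$. Hence $\Theta$ is continuous, and it is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lifts}]
(1) It suffices to separate $m$ from $\phi m$, where $\phi$ is not a unit. The units are closed in $\bX$, so $\phi$ lies in a local section of $\so:\bX\to\cX$ that avoids them. A local section of $M$ through $m$ and its translate by this section have disjoint open images.

Given the sequence $m_k$, write $m_k=\phi_k\,\sigma(\gamma m_k,\so m_k)$, where $\sigma$ is a local section near the limit. The sources and targets of the $\phi_k$ converge. By properness of $\bX$, a subsequence of $\phi_k$ converges.

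(2) The space of composable pairs is \'etale over the domain of $M'$, and its projection to $M\otimes M'$ is open. So $M\otimes M'$ is \'etale, and its local sections are products of local sections. The other properties of a lift follow directly.

For the inverse, we must show that $\widehat\Lambda(\tau,v)=(\tau,\Lambda_\sigma(\tau,v))$ is a local strong bundle isomorphism. Let $m=\sigma(\tau_0,x)$. By Definition \ref{def:action}, the map $\tau\mapsto\kappa(\tau)^{-1}$ has a lift near $(\tau_0,|\ta m|)$. Choose a local section of it whose value at $(\tau_0,\ta m)$ has target $x$, and let $\widehat\Lambda'$ be the corresponding map. Both $\widehat\Lambda'\circ\widehat\Lambda$ and $\widehat\Lambda\circ\widehat\Lambda'$ move each vector within its discrete $\bX$-orbit. So their second components do not depend on $\tau$ near $\tau_0$. At $\tau_0$ these components are local strong bundle isomorphisms. Thus $\widehat\Lambda$ has a left and a right local inverse, and $M^{-1}$ is a lift. The isomorphism from the unit to $M^{-1}\otimes M$ is $\psi\mapsto m^{-1}\otimes m\psi$.

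(3) Composing with $M^{-1}$ shows that the automorphisms of $M$ are the maps $m\mapsto m\,a(\gamma m,\so m)$, where $a$ is continuous and $a(\tau,\cdot)\in\cA(V)$. Since $\stab_x$ is discrete, $a$ does not depend on $\tau$. Hence $\operatorname{Aut}(M)=\cA(V)=\operatorname{Aut}(M_\tau)$. If $M_\tau\cong M'_\tau$, then Lemma \ref{lem:transport} shows that $M'^{-1}\otimes M$ is the unit, so $M\cong M'$. These two facts give existence and uniqueness of the extension.

(4) Work in a coordinate chart of $G$. A \emph{box} is a product of open intervals with compact closure in the chart. We show that any box $U$ has the required property.

First note that the value of a family at one parameter can be prescribed. If $M$ is a family over $U_1\times V$ and $L$ is a lift of $g\in U_1$ over $V$, then $M\otimes(M_g^{-1}\otimes L)$ is a family whose value at $g$ is $L$.

Next, suppose that $U_1\times V$ and $U_2\times V$ carry families, and that $U_1\cap U_2$ is a nonempty box. We make the families agree at one point of $U_1\cap U_2$. By (3) they are then isomorphic over $(U_1\cap U_2)\times V$, and they glue to a family over $(U_1\cup U_2)\times V$.

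Fix $z\in Z$. By Definition \ref{def:action} and compactness of $\overline U$, there are a neighborhood $V$ of $z$ and a finite grid of overlapping boxes $U_i$ with union $U$, such that each $U_i\times V$ carries a family. Gluing in one coordinate direction at a time gives a family over $U\times V$.

Now let $L$ be a lift of $g\in U$. Cover $Z$ by open sets $V_j$ that carry families $M^j$ over $U\times V_j$, with isomorphisms $M^j_g\cong L|_{V_j}$. By (3), the resulting isomorphisms over $\{g\}\times(V_j\cap V_k)$ extend uniquely over $U\times(V_j\cap V_k)$. By uniqueness they satisfy the cocycle condition. So the $M^j$ glue to a family over $U\times Z$ that extends $L$.
\end{proof}

\end{document}
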